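\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

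\title{On the vanishing of Rankin $L$-functions at the centre:
a short proof of its Galois invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\textbf{1.} A pure motive over a number field $F$ has one $L$-function for each
complex embedding of its field of coefficients. According to Deligne's
conjecture \cite{Del}, at a critical integer either all of these functions vanish
or none does. In the conjectural dictionary of \cite{Cl}, a change of embedding
becomes the operation $\pi\mapsto a(\pi)$, $a\in\Aut(\C)$, which is known to exist
for regular algebraic cuspidal representations. Let $\pi$, $\rho$ be two such
representations, both unitary, of $\GL(r,\A_F)$ and $\GL(t,\A_F)$, with $r$ even
and $t$ odd. The point $1/2$ is then critical, and one expects that
\begin{equation}\label{conj}
L(1/2,\pi\times\rho)=0\ \Leftrightarrow\ L(1/2,a(\pi)\times a(\rho))=0 .
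\end{equation}

\noindent\textbf{2.} The main theorem of Clozel and Kret \cite[Theorem~3.2]{CK}
asserts \eqref{conj} when $F$ is totally real, $\pi$ and $\rho$ are self-dual,
$\pi$ is superregular and the pair is disjoint. (We recall these conditions in
\S\,1.2.) For standard $L$-functions it follows from earlier work of Grobner and
Raghuram \cite{GR}. The proof in \cite{CK} is carried out in the residual spectrum
of a symplectic group. It uses Arthur's classification, the Ramanujan property,
Zucker's conjecture, and a theorem of Rohlfs and Speh. Clozel, Kret and Ta\"{\i}bi
\cite{CKT} have extended this method to all number fields and to other classical
groups by means of weighted cohomology, still relying on the endoscopic
classification.

\vspace{2mm}

\noindent\textbf{3.} The work closest to this note is that of Harder and Raghuram
\cite{HR} on the Eisenstein cohomology of $\GL(r+t)$ over a totally real field. The
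hypotheses of \cite{CK} make $3/2$ critical as well as $1/2$, so \eqref{conj} can
also be deduced from their reciprocity law for ratios of consecutive critical
values \cite[Theorem~7.21]{HR}. Raghuram \cite{Ra} treats totally imaginary fields,
for which he attributes the statement on vanishing to Moeglin.

We work with the same group as Harder and Raghuram, but use none of their results.
Our point is that, for the question of vanishing, nearly all of their construction
can be avoided.

\vspace{2mm}

\noindent\textbf{4.} Let $F$ be any number field and $\pi$, $\rho$ as in \S\,1. For
$\iota:F\to\C$, let $(p_{\iota,i})$ and $(q_{\iota,j})$ be their infinitesimal
characters at $\iota$.

\vspace{2mm}

\noindent\textbf{Theorem 3.2.} \textit{Suppose that
$p_{\iota,i}+1/2\neq q_{\iota,j}$ for all $\iota,i,j$. Then, for every
$a\in\Aut(\C)$,}
$$
L(1/2,\pi\times\tilde\rho)=0\ \Leftrightarrow\
L(1/2,a(\pi)\times\widetilde{a(\rho)})=0 .
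$$

This contains the theorem of Clozel and Kret. Assuming $F$ totally real, or the
representations self-dual, would not shorten the proof.

\vspace{2mm}

\noindent\textbf{5.} Here is the argument. Let $G=\GL(r+t)$, and let $P$, $Q$ be
the standard parabolic subgroups of types $(r,t)$ and $(t,r)$. The locally
symmetric space $S_G$ has a covering $S_Q$, obtained by dividing by $Q(F)$ instead
of $G(F)$. Let $H_{\pi,\rho}$ be the part of the cohomology of $S_G$ which has the
Hecke eigenvalues of $I=\ind_P^G(\pi|\det|^{1/2}\otimes\rho)$. We show that
$$
L(1/2,\pi\times\tilde\rho)=0\ \Leftrightarrow\
\text{the pull-back of $H_{\pi,\rho}$ to $S_Q$ is zero.}
$$
The second condition is topological, so $\Aut(\C)$ preserves it.

By Franke's theorem, $H_{\pi,\rho}$ comes from the Eisenstein series attached to $I$
and their derivatives. On the space they span, the Casimir operator (suitably
shifted) is surjective, with kernel $I$. Since it acts by zero in cohomology, every
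class in $H_{\pi,\rho}$ comes from $I$ itself. The pull-back of such a class is
its constant term along $Q$, which has $L(1/2,\pi\times\tilde\rho)$ as a factor.

The argument with the Casimir operator replaces the study of the Borel--Serre
boundary, the Manin--Drinfeld principle and the use of Poincar\'e duality in
\cite{HR}. We treat all degrees together, so their combinatorial lemma on Kostant
representatives is not needed. We only ask whether a map is zero, so there are no
periods, and no rationality property of intertwining operators has to be proved at
any place.

\vspace{2mm}

\noindent\textbf{Caveat.} Unlike \cite{HR}, we obtain no formula for the central
value. The deepest result we quote is Franke's theorem (Theorem~2.1), a general
statement in which no $L$-function appears; it also underlies \cite{CK} and
\cite{CKT}. Nothing here depends on Arthur's classification.

\vspace{2mm}

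\noindent\textbf{Acknowledgements.} Reading $L$-values in the restriction of
Eisenstein classes is Harder's idea, and the setting of \S\,2.1 is that of
\cite{HR}. Transporting by $\Aut(\C)$ the mere non-vanishing of a restriction is a
step in \cite{CK}. That derivatives of Eisenstein series may add nothing to
cohomology is familiar from Franke \cite{Fr}, and a related use of the Casimir
operator goes back to Casselman \cite{Cas} for $\SL(2)$. Lemma~3.1 is a case of the
classical description of the cohomology of a boundary face \cite{Sch}.

\section{Regular algebraic cuspidal representations of $\GL(n)$}

\subsection{}
Let $F$ be a number field of degree $d$, and $\A=\A_F$. We put
$\pi[s]=\pi\otimes|\det|^s$, and write $\ind$ for normalised and $\Ind$ for
unnormalised induction. All $L$-functions are complete. We embed $\R_+^\times$
diagonally in the centre of $\GL(n,F_\infty)$ and set
$$
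K_n=\R_+^\times\cdot\prod_{v\ \mathrm{real}}\SO(n)
\prod_{v\ \mathrm{complex}}\mathrm{U}(n).
$$

The complexified Lie algebra $\gog_n$ of $\GL(n,F_\infty)$ is that of
$\prod_\iota\GL(n,\C)$, where $\iota$ runs over the embeddings $F\to\C$. The
infinitesimal character of a cuspidal representation $\pi$ of $\GL(n,\A)$ is thus a
family of unordered $n$-tuples $p_\iota=(p_{\iota,1},\dots,p_{\iota,n})$. Passing
to $\pi[s]$ adds $s$ to every entry. The action of $\R_+^\times$ shows that
\begin{equation}\label{unit}
\pi\ \text{is unitary}\ \Leftrightarrow\ \sum_{\iota,i}p_{\iota,i}=0 .
\end{equation}

One calls $\pi$ \emph{regular algebraic} if, for each $\iota$, the $p_{\iota,i}$
are distinct elements of $\frac{n-1}{2}+\Z$. Equivalently, $\pi_\infty$ has the
infinitesimal character of the dual $W^\vee$ of an irreducible algebraic
representation $W$ of $\prod_\iota\GL(n,\C)$. We need three properties of such a
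$\pi$, for which see \cite[Lemme~4.9, Lemme~3.14, Th\'eor\`eme~3.13]{Cl}.

\begin{itemize}
\item[(a)] If $\pi$ is unitary, $\pi_v$ is tempered for $v|\infty$. If moreover $v$
is real and $n$ is even, the parameter of $\pi_v$ is a sum of representations
$\ind_{\C^\times}^{W_\R}(z/\bar z)^p$, and therefore
$\pi_v\otimes\sgn(\det)\cong\pi_v$.

\item[(b)] $H^\bullet(\gog_n,K_n;\pi_\infty\otimes W)\neq0$.

\item[(c)] For $a\in\Aut(\C)$ there is a unique regular algebraic cuspidal
representation $a(\pi)$ with finite part $\pi_f\otimes_{\C,a}\C$. Its infinitesimal
character at $a\circ\iota$ is $p_\iota$.
\end{itemize}

\subsection{}
Let $\pi$, $\rho$ be unitary, regular algebraic, cuspidal representations of
$\GL(r,\A)$ and $\GL(t,\A)$, with $r$ even and $t$ odd. Denote their infinitesimal
characters by $(p_{\iota,i})$ and $(q_{\iota,j})$.

\begin{definition}
The pair $(\pi,\rho)$ is \emph{separated} if $p_{\iota,i}+1/2\neq q_{\iota,j}$ for
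all $\iota,i,j$.
\end{definition}

By (c) and \eqref{unit}, $(a(\pi),a(\rho))$ is then also a separated pair.

The pairs of \cite{CK} are separated. Indeed, they are self-dual, so at each place
the infinitesimal characters have the form $(\pm p_1,\dots,\pm p_{r/2})$ and
$(0,\pm q_1,\dots,\pm q_{(t-1)/2})$ with $p_i,q_j>0$; in particular they are
unitary. Superregularity means that the $p_i$ are at least $3/2$ and differ by at
least $2$. Disjointness means that $p_i\pm1/2\neq q_j$. Hence
$|\pm p_i+1/2|=p_i\pm1/2$ is neither $0$ nor one of the $q_j$.

\section{Eisenstein classes for $\GL(r+t)$}

\subsection{}
We fix a separated pair $(\pi,\rho)$. Let $N=r+t$ and $G=\GL(N)/F$. Let
$P=M_PU_P$ and $Q=M_QU_Q$ be the standard parabolic subgroups of types $(r,t)$ and
$(t,r)$; they are distinct, since $r\neq t$. Put
$$
I(s)=\ind_P^G(\pi[s]\otimes\rho),\qquad I'(s)=\ind_Q^G(\rho\otimes\pi[s]),
$$
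and $I=I(1/2)$, $I'=I'(1/2)$. We realise these representations in functions on
$M_P(F)U_P(\A)\backslash G(\A)$ and $M_Q(F)U_Q(\A)\backslash G(\A)$.

An element $\phi\in I$ extends to a flat section $\phi_s\in I(s)$, with Eisenstein
series $E(\phi,s)$. The constant terms along $P$ and $Q$ are
\begin{equation}\label{const}
E(\phi,s)_P=\phi_s,\qquad E(\phi,s)_Q=M(s)\phi_s,
\end{equation}
where $M(s):I(s)\to I'(s)$ is the standard intertwining operator. Along the other
proper standard parabolic subgroups they vanish \cite[II.1.7]{MW2}. Langlands'
formula reads
\begin{equation}\label{norm}
M(s)=\frac{L(s,\pi\times\tilde\rho)}
{\varepsilon(s,\pi\times\tilde\rho)\,L(s+1,\pi\times\tilde\rho)}\
\bigotimes_v R_v(s),
\end{equation}
where the normalised operators $R_v(s)$ preserve the unramified vectors for almost
all $v$. The inverse of $R_v(s)$ is, up to a twist, the normalised operator of the
pair $(\rho_v,\pi_v)$ at $-s$.

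We use the following local result of Moeglin and Waldspurger
\cite[Proposition~I.10]{MW1}. For unitary generic representations, such as $\pi_v$
and $\rho_v$, the normalised operator is holomorphic and non-zero for
$\Re(s)\geq0$. For tempered representations this holds for $\Re(s)>-1$.

\begin{proposition}
The series $E(\phi,s)$ are holomorphic at $s=1/2$, and
$$
M(1/2)=L(1/2,\pi\times\tilde\rho)\cdot R_\infty\otimes R_f
$$
for intertwining operators $R_\infty:I_\infty\to I'_\infty$ and $R_f:I_f\to I'_f$,
with $R_\infty$ bijective and $R_f\neq0$.
\end{proposition}

The function $L(s,\pi\times\tilde\rho)$ is entire because $r\neq t$
\cite[Appendice]{MW1}. It is non-zero at $3/2$, where its Euler product converges
absolutely \cite{JS}. Each $R_v(s)$ is holomorphic and non-zero at $1/2$. For
$v|\infty$ the data are tempered, so the inverse of $R_v(s)$ is holomorphic at
$1/2$ too. Thus $M(s)$ is holomorphic at $1/2$, and the formula follows from
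\eqref{norm} on absorbing the denominator in $R_f$. Finally, an Eisenstein series is
holomorphic wherever its constant terms are \cite[I.4.10, IV.1.9]{MW2}. \qed

\subsection{}
We expand the Eisenstein series at $1/2$, after a twist which keeps the central
character fixed:
\begin{equation}\label{taylor}
|\det|^{-rz/N}\,E(\phi,1/2+z)=\sum_{k\geq0}E_k(\phi)\,z^k .
\end{equation}
Let $\Ee$ be the module of automorphic forms spanned by all the $E_k(\phi)$. The
map $E_0:I\to\Ee$ is equivariant. Let $\Zz$ be the centre of the enveloping algebra
of $\gog=\gog_N$.

\begin{lemma}
There is an element $\Delta\in\Zz$ for which the sequence
$$
0\longrightarrow I\xrightarrow{\ E_0\ }\Ee\xrightarrow{\ \Delta\ }\Ee
\longrightarrow0
$$
is exact.
\end{lemma}

By \eqref{const}, the constant term of \eqref{taylor} along $P$ is $e^{zh}\phi$.
Here $h$ is the extension to $G(\A)$, by the Iwasawa decomposition, of the function
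$(t\log|\det m_1|-r\log|\det m_2|)/N$ on $M_P(\A)$. Hence
$E_k(\phi)_P=h^k\phi/k!$. Left translation by the centre of $M_P(F_\infty)$
multiplies all elements of $I$ by the same character, and adds an arbitrary real
constant to $h$. A relation $\sum h^k\phi_k=0$ with $\phi_k\in I$ therefore forces
all $\phi_k$ to vanish. So each $E_k$ is injective, and $\Ee=\bigoplus_kE_k(I)$ as
a vector space.

The infinitesimal character of \eqref{taylor} has entries
$p_{\iota,i}+\frac12+\frac{tz}{N}$ and $q_{\iota,j}-\frac{rz}{N}$. Up to an additive
constant, the Casimir operator acts by the sum of their squares, which by
\eqref{unit} is
$$
\mathrm{const}+dr\Big(\frac12+\frac{tz}{N}\Big)^2+dt\Big(\frac{rz}{N}\Big)^2
=\mathrm{const}'+\frac{drt}{N}\,(z+z^2).
$$
Shifting and rescaling it, we get $\Delta\in\Zz$ acting on \eqref{taylor} by
$z+z^2$. This means that
$$
\Delta E_k(\phi)=E_{k-1}(\phi)+E_{k-2}(\phi)\qquad(E_{-1}=E_{-2}=0).
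$$
By induction on $k$, the image of $\Delta$ contains every $E_k(I)$. Looking at the
term of highest index, we see that its kernel is $E_0(I)$. \qed

\subsection{}
For each $\iota$, the $N$ integers $p_{\iota,i}+1/2$, $q_{\iota,j}$ are distinct,
because the pair is separated. As $N$ is odd, there is an irreducible algebraic
representation $V=\bigotimes_\iota V_\iota$ of $\prod_\iota\GL(N,\C)$ such that
$V^\vee$ has the infinitesimal character of $I$.

From now on all functions are smooth, and transform under $\R_+^\times$ like the
elements of $I$. For a module $Y$ with this action of $\R_+^\times$, we write
$$
H(Y)=H^\bullet(\gog,K_N;Y\otimes V),
$$
the sum over all degrees. For $G'=G$ or $Q$, the action of $G'(F)$ on $V$ defines a
local system, and de Rham's theorem \cite[VII.2]{BW} gives
\begin{equation}\label{derham}
H^\bullet(S_{G'},V):=\varinjlim_K H^\bullet\big(G'(F)\backslash G(\A)/K_NK,\,V\big)
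=H\big(C^\infty(G'(F)\backslash G(\A))\big).
\end{equation}
Here $K$ runs over the neat compact open subgroups of $G(\A_f)$.

\begin{definition}
$H_{\pi,\rho}$ is the space of classes in $H^\bullet(S_G,V)$ on which, for almost
all $v$, the unramified Hecke algebra of $G(F_v)$ acts by the same character as on
the unramified vector of $I_v$.
\end{definition}

Let $\Aa$ be the space of automorphic forms on $G(F)\backslash G(\A)$ killed by a
power of the annihilator of $V^\vee$ in $\Zz$.

\begin{theorem}[Franke; Franke and Schwermer]
{\rm(i)} The natural map $H(\Aa)\to H^\bullet(S_G,V)$ is an isomorphism of
$G(\A_f)$-modules.

{\rm(ii)} $\Aa$ is a direct sum of submodules $\Aa_\tau$. Here $\tau$ runs, up to
association, over the cuspidal representations of Levi subgroups such that
$\ind\tau$ has the infinitesimal character of $V^\vee$. If $\tau$ is taken with
exponent in the closed positive chamber, $\Aa_\tau$ is spanned by the Taylor
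coefficients at $\tau$ of the corresponding Eisenstein series, after their poles
have been cleared.
\end{theorem}

See \cite[Theorem~18]{Fr} and \cite[\S\,1.3, Theorem~1.4]{FS}.\footnote{In these
references the forms are invariant under $\R_+^\times$ and the action of $G(\A_f)$
is twisted by a character. Multiplication by $|\det|^{r/2N}$ leads to our
normalisation.} Filtering $\Aa_\tau$ by the order of the Taylor coefficients, one
sees that wherever $\tau_v$ is unramified, the unramified Hecke algebra has on
$\Aa_\tau$ only one generalised eigencharacter, that of $\ind\tau_v$.

\begin{proposition}
$H_{\pi,\rho}$ is the image of $E_0:H(I)\to H^\bullet(S_G,V)$.
\end{proposition}

The image lies in $H_{\pi,\rho}$ because $H(I)=H(I_\infty)\otimes I_f$. Conversely,
suppose that a class in $H_{\pi,\rho}$ has a non-zero component in $H(\Aa_\tau)$.
Then $\ind\tau$ and $I$ have the same Hecke matrices at almost all places. By the
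theorem of Jacquet and Shalika \cite[II, Theorem~4.4]{JS}, this forces $\tau$ to be
associate to $\pi[1/2]\otimes\rho$, so that $\Aa_\tau=\Ee$. Hence
$H_{\pi,\rho}\subset H(\Ee)$.

Lemma~2.1 gives an exact sequence
$$
H(I)\xrightarrow{\ E_0\ }H(\Ee)\xrightarrow{\ \Delta\ }H(\Ee).
$$
On $H(\Ee)=\mathrm{Ext}^\bullet_{\gog,K_N}(V^\vee,\Ee)$, the actions of $\Zz$
through the two arguments coincide (Wigner's lemma, \cite[I.4]{BW}). Now $\Delta$
kills $I$, hence also $V^\vee$. So the second arrow is zero and the first is
surjective. \qed

\section{Rankin $L$-functions}

\subsection{}
At each level, $S_Q$ is a covering of $S_G$. We denote the pull-back by
$$
\res:H^\bullet(S_G,V)\longrightarrow H^\bullet(S_Q,V).
$$
In terms of \eqref{derham} it is induced by the inclusion of function spaces.

Let $C_Q=C^\infty(M_Q(F)U_Q(\A)\backslash G(\A))$. The inclusion of $C_Q$ in
$C^\infty(Q(F)\backslash G(\A))$ induces an isomorphism
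$H(C_Q)\cong H^\bullet(S_Q,V)$. This is van Est's theorem, applied to the compact
tori defined by $U_Q$; see \cite[\S\S\,1--2]{Sch}. The constant term along $Q$ is a
left inverse of the inclusion, so it induces the inverse isomorphism. Let
$j:H(I')\to H(C_Q)$ be induced by $I'\subset C_Q$. By \eqref{const}, we have on
$H(I)$
\begin{equation}\label{res}
\res\circ E_0=j\circ M(1/2).
\end{equation}

\begin{lemma}
There is a class $\omega\in H(I'_\infty)$ such that $j(\omega\otimes\psi)\neq0$ for
every non-zero $\psi\in I'_f$.
\end{lemma}

Let $\fq=\fm\oplus\fu$ be the complexified Lie algebra of $Q(F_\infty)$, and
$K_M=K_N\cap M_Q(F_\infty)$. The inclusion $I'\subset C_Q$ is obtained by applying
$\Ind_Q^G$ to
$$
\sigma=\rho[r/2]\otimes\pi[(1-t)/2]\ \subset\
C_M=C^\infty(M_Q(F)\backslash M_Q(\A)).
$$
For $Y=\sigma$ or $C_M$ we have, compatibly with this inclusion,
\begin{equation}\label{shapiro}
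H(\Ind_Q^GY)=\Ind_{Q(\A_f)}^{G(\A_f)}
H^\bullet\big(\fm,K_M;Y\otimes H^\bullet(\fu,V)\big);
\end{equation}
cf.\ \cite[III.3.3]{BW}. Indeed, as $G(F_\infty)=Q(F_\infty)K_N$, Frobenius
reciprocity replaces the complex at infinity by
$C^\bullet(\fq,K_M;Y\otimes V)=C^\bullet(\fm,K_M;Y\otimes C^\bullet(\fu,V))$. As
$M_Q$ is reductive, $C^\bullet(\fu,V)$ is equivariantly homotopy equivalent to its
cohomology.

The twists in $\sigma$ are integral, so both its factors are regular algebraic. Let
$W$ be the irreducible algebraic representation such that $W^\vee$ has the
infinitesimal character of $\sigma_\infty$. By Kostant's theorem
\cite[III.3.1]{BW}, $H^\bullet(\fu,V)$ is the sum of all the irreducible algebraic
$W'$ for which $\Ind_Q^GW'^\vee$ has the infinitesimal character of $V^\vee$. Thus
$W$ is a summand. By \eqref{shapiro}, it is enough to find
$\omega\in H^\bullet(\fm,K_M;\sigma_\infty\otimes W)$ such that
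$\omega\otimes\varphi$ is non-zero in $H^\bullet(\fm,K_M;C_M\otimes W)$ for every
non-zero $\varphi\in\sigma_f$: one then takes for $\varphi$ a non-zero value of
$\psi$.

Let $K'_M=K_M\cdot(\R_+^\times\times\R_+^\times)$. Its identity component is
$K_t\times K_r$. By \S\,1.1(b) and the K\"unneth formula,
$H^\bullet(\fm,K_t\times K_r;\sigma_\infty\otimes W)\neq0$, so some character of
$\pi_0(K'_M)$ occurs in this space. At a real place the compact factor of $K'_M$ is
$\mathrm{S}(\mathrm{O}(t)\times\mathrm{O}(r))$. Hence this character is a product,
over some real places, of the characters $\sgn(\det)$ of the block $\GL(r)$. By
\S\,1.1(a), twisting by it does not change $\sigma_\infty$. So the trivial character
occurs too, and there is a non-zero class
$\omega'\in H^\bullet(\fm,K'_M;\sigma_\infty\otimes W)$.

Cuspidal cohomology injects into Betti cohomology (Borel \cite{Bo}; see
\cite[\S\,3.5]{Cl}). Hence $\omega'\otimes\varphi$ is non-zero on
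$M_Q(F)\backslash M_Q(\A)/K'_M$, taken at a level fixing $\varphi$. It remains
non-zero on $M_Q(F)\backslash M_Q(\A)/K_M$, which is the product of that space and a
line. We take for $\omega$ the image of $\omega'$. \qed

\subsection{}
We can now express the vanishing of the central value in topological terms.

\begin{theorem}
For a separated pair $(\pi,\rho)$,
$$
L(1/2,\pi\times\tilde\rho)=0\ \Leftrightarrow\ \res(H_{\pi,\rho})=0 .
$$
\end{theorem}

Proposition~2.2, formula \eqref{res} and Proposition~2.1 give, $R_\infty$ being
bijective,
$$
\res(H_{\pi,\rho})=L(1/2,\pi\times\tilde\rho)\cdot
j\big(H(I'_\infty)\otimes R_f(I_f)\big).
$$
Since $R_f\neq0$, Lemma~3.1 shows that $j(H(I'_\infty)\otimes R_f(I_f))\neq0$. \qed

\subsection{}
Let $a\in\Aut(\C)$, and let $V^a$, $I^a$ be the objects attached in Chapter~2 to the
separated pair $(a(\pi),a(\rho))$. By \S\,1.1(c), $V^a_{a\circ\iota}=V_\iota$.
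Algebraic representations of $\GL(N)$ are defined over $\Q$, so applying $a$ to
coordinates gives an $a$-linear, $G(F)$-equivariant bijection $V\to V^a$. In Betti
cohomology it induces $a$-linear bijections
$$
a:H^\bullet(S_{G'},V)\longrightarrow H^\bullet(S_{G'},V^a)\qquad(G'=G,\,Q),
$$
which commute with $\res$ and with the action of $G(\A_f)$.

Moreover
$$
I_f=\Ind_P^G\big(\pi_f[(1+t)/2]\otimes\rho_f[-r/2]\big).
$$
Both exponents are integers, so the twisting characters take rational values, and
$I_f\otimes_{\C,a}\C\cong I^a_f$. Thus $a$ carries the eigenvalues of the
$\Q$-valued unramified Hecke operators on $I_f$ to their eigenvalues on $I_f^a$. It
follows that $a(H_{\pi,\rho})=H_{a(\pi),a(\rho)}$, and that $\res$ vanishes on one of
these spaces exactly when it vanishes on the other. Applying Theorem~3.1 to both
pairs, we obtain:

\begin{theorem}
Let $F$ be a number field, and let $\pi$, $\rho$ be unitary, regular algebraic,
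cuspidal representations of $\GL(r,\A_F)$ and $\GL(t,\A_F)$, with $r$ even and $t$
odd. If $(\pi,\rho)$ is separated, then for every $a\in\Aut(\C)$
$$
L(1/2,\pi\times\tilde\rho)=0\ \Leftrightarrow\
L(1/2,a(\pi)\times\widetilde{a(\rho)})=0 .
$$
\end{theorem}

If $\rho$ is self-dual, so is the finite part of $a(\rho)$, and hence so is
$a(\rho)$ by strong multiplicity one. In view of \S\,1.2 we recover
\cite[Theorem~3.2]{CK}:

\vspace{2mm}

\noindent\textbf{Corollary.} \textit{Let $F$ be totally real, and let $\pi$, $\rho$
be regular algebraic, self-dual, cuspidal representations of $\GL(r,\A_F)$, $r$
even, and $\GL(t,\A_F)$, $t$ odd. If $\pi$ is superregular and $\pi$, $\rho$ are
disjoint, then \eqref{conj} holds for every $a\in\Aut(\C)$.}

\vspace{2mm}

The case $t=1$, $\rho=1$ is the statement for standard $L$-functions,
\cite[Theorem~2.5]{CK}.

\begin{thebibliography}{MW2}

\bibitem[Bo]{Bo} A.~Borel, \emph{Stable real cohomology of arithmetic groups II},
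in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem[BW]{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc.,
2000.

\bibitem[Cas]{Cas} W.~Casselman, \emph{Automorphic forms and a Hodge theory for
congruence subgroups of $\SL_2(\Z)$}, in: Lie group representations II, Lecture
Notes in Math. 1041, Springer, 1984, 103--140.

\bibitem[Cl]{Cl} L.~Clozel, \emph{Motifs et formes automorphes: applications du
principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and
$L$-functions I, Academic Press, 1990, 77--159.

\bibitem[CK]{CK} L.~Clozel, A.~Kret, \emph{On the central value of Rankin
$L$-functions for self-dual algebraic representations of linear groups over totally
real fields}, arXiv:2306.05049.

\bibitem[CKT]{CKT} L.~Clozel, A.~Kret, O.~Ta\"{\i}bi, \emph{Invariance galoisienne
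des z\'eros centraux de fonctions $L$}, with an appendix by O.~Ta\"{\i}bi and
J.-L.~Waldspurger, arXiv:2602.09511.

\bibitem[Del]{Del} P.~Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes
d'int\'egrales}, Proc. Sympos. Pure Math. 33, part 2 (1979), 313--346.

\bibitem[Fr]{Fr} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces},
Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 181--279.

\bibitem[FS]{FS} J.~Franke, J.~Schwermer, \emph{A decomposition of spaces of
automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann.
311 (1998), 765--790.

\bibitem[GR]{GR} H.~Grobner, A.~Raghuram, \emph{On the arithmetic of Shalika models
and the critical values of $L$-functions for $\GL_{2n}$}, Amer. J. Math. 136
(2014), 675--728.

\bibitem[HR]{HR} G.~Harder, A.~Raghuram, \emph{Eisenstein cohomology for $\GL_N$
and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Studies
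203, Princeton Univ. Press, 2020; see also arXiv:1405.6513.

\bibitem[JS]{JS} H.~Jacquet, J.~Shalika, \emph{On Euler products and the
classification of automorphic representations I, II}, Amer. J. Math. 103 (1981),
499--558 and 777--815.

\bibitem[MW1]{MW1} C.~Moeglin, J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de
$\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem[MW2]{MW2} C.~Moeglin, J.-L.~Waldspurger, \emph{Spectral decomposition and
Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem[Ra]{Ra} A.~Raghuram, \emph{Eisenstein cohomology for $\GL_N$ and the
special values of Rankin--Selberg $L$-functions over a totally imaginary number
field}, arXiv:2207.03393.

\bibitem[Sch]{Sch} J.~Schwermer, \emph{Kohomologie arithmetisch definierter Gruppen
und Eisensteinreihen}, Lecture Notes in Math. 988, Springer, 1983.

\end{thebibliography}

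\end{document}
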